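\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=.3em,topsep=.4em,leftmargin=2em}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sl}{\operatorname{Sl}}
\newcommand{\Car}{\operatorname{Car}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tone}{\textup{(T1$_k$)}}
\newcommand{\Ttwo}{\textup{(T2$'$)}}

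\title{The Coven--Meyerowitz theorem for multiple tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite sets that tile the integers are now known to be characterized by
the cyclotomic conditions of Coven and Meyerowitz. We extend this
characterization to tilings that cover every integer $k$ times. The
extension holds for all finite sets when $k\le4$, and fails by an
unbounded amount for each $k\ge5$. At those levels we prove a
characterization in which the conditions are imposed only at the primes
greater than $k$, and show that no further prime can be included. In
particular, a set $A$ that tiles at a level coprime to $|A|$ and below
the second smallest prime factor of $|A|$ is an ordinary tile. This bound
is exact for all even cardinalities and asymptotically optimal for
products of two primes.
\end{abstract}

\section{Introduction}

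Let $k$ be a positive integer. A finite nonempty set $A\subset\Z$
\emph{tiles at level $k$} if there is a multiset $T$ of integers such
that the translates $A+t$, $t\in T$, cover each integer exactly $k$
times. A \emph{tile} is a set that tiles at level one. We translate $A$
into the nonnegative integers, put $A(x)=\sum_{a\in A}x^a$, and write
$\Phi_s\mid A$ when the cyclotomic polynomial $\Phi_s$ divides $A(x)$.
The prime powers $s>1$ with this property form the set $S_A$.

For a finite set $S$ of prime powers, let
\[
 \nu(S)=\prod_{s\in S}\Phi_s(1),\qquad
 [S]=\{s_1\cdots s_j:\ j\ge0,\ s_1,\ldots,s_j\in S
       \text{ powers of distinct primes}\}.
\]
We consider the conditions
\begin{align*}
 \Tone\quad &|A|\text{ divides }k\,\nu(S),\\
 \Ttwo\quad &\Phi_s\mid A\text{ for every }s\in[S]\setminus\{1\}.
\end{align*}
The second one forces $S\subset S_A$, and $\nu(S_A)$ always divides
$|A|$. For $k=1$ the only candidate is therefore $S=S_A$, and we recover
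the conditions (T1) and (T2) of Coven and Meyerowitz.

Newman~\cite{Newman} described the tiles of prime-power size. Coven and
Meyerowitz~\cite{CM} showed that (T1) and (T2) imply tiling, and obtained
the converse for sizes $p^aq^b$. The converse for all sizes was proved
independently by Li, Wu, Hu, Wang, Wang and Zhu~\cite[Theorem~1.1]{Li}
and by Prajapati~\cite{Prajapati}. Both proofs are written for level one,
where the relevant coefficients are zero or one.

Tilings at higher levels were studied by Steinberger~\cite{St1,St2}, who
found indecomposable tilings with very long periods, and multisets whose
semigroups of levels need arbitrarily many generators. Kiss, Londner,
Matolcsi and Somlai~\cite{KLMS} showed that (T2) can fail for tilings by
nonnegative functions. Kiss, Marshall, Matolcsi and Somlai~\cite{KMMS}
gave rational examples in which one factor is a tile. These become
multiple tilings when denominators are cleared, so some restriction on
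the level is to be expected.

We determine the levels at which the characterization survives.

\begin{theorem}\label{thm:main}
Let $k\le4$. A finite nonempty set $A\subset\Z$ tiles at level $k$ if and
only if some set $S$ satisfies \Tone\ and \Ttwo.

For every $k\ge5$ and $t\ge2$, there is a set $A$ that tiles at level $k$
and has $|A|/\nu(S)\ge2^{t-1}k$ for every $S$ satisfying \Ttwo.
\end{theorem}

The failure is caused only by the primes up to $k$. To make this precise,
let $\cP$ be a set of primes. A \emph{$\cP$-certificate of level $k$} for
$A$ is a triple $(S,m,C)$, consisting of a finite set $S$ of powers of
primes in $\cP$, a positive integer $m$ with no prime factor in $\cP$,
and a multiset $C$ in $\Z/m\Z$, such that
\begin{align*}
 \textup{(C1)}\quad &|A||C|=km\,\nu(S),\\
 \textup{(C2)}\quad &\Phi_{ds}\mid A\text{ whenever }
   s\in[S],\ d\mid m,\ \Phi_d\nmid C,\text{ and }ds>1.
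\end{align*}
When $\cP$ is empty, this is just a tiling of period $m$. When $\cP$
contains every prime, $m=1$ and the conditions reduce to \Tone\ and
\Ttwo.

\begin{theorem}\label{thm:primes}
For $k\ge1$ and a set $\cP$ of primes, the following are equivalent.
\begin{enumerate}
 \item The finite sets that tile at level $k$ are exactly those having a
 $\cP$-certificate of level $k$.
 \item Either $k\le4$, or every prime in $\cP$ is greater than $k$.
\end{enumerate}
\end{theorem}

The simpler criterion remains valid at higher levels if few small primes
are involved. For distinct primes $p,q$ we shall use the hypothesis
\begin{equation}\label{eq:gap}
 k<pq,\qquad k\ne\alpha p+\beta q\quad\text{for all integers }
 \alpha,\beta\ge1.
\end{equation}

\begin{theorem}\label{thm:few}
Suppose that $A$ has a tiling of level $k$ and period $M$. Some set $S$
satisfies \Tone\ and \Ttwo\ in each of the following cases.
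\begin{enumerate}
 \item At most one prime factor of $|A|$ is less than or equal to $k$.
 \item There are distinct primes $p,q$ satisfying~\eqref{eq:gap} such
 that all other prime factors of $M$ exceed $k$.
\end{enumerate}
\end{theorem}

This weakens the hypothesis under which the original conditions (T1) and
(T2) are necessary. Call $k$ \emph{forcing for $n$} if every set of $n$
integers that tiles at level $k$ is a tile.

\begin{corollary}\label{cor:forcing}
Let $n\ge3$.
\begin{enumerate}
 \item If $(k,n)=1$ and at most one prime factor of $n$ is less than $k$,
 then $k$ is forcing for $n$.
 \item If $n$ is even or a prime power, no other $k$ is forcing for $n$.
 \item For primes $p<q$, the least $k$ that is coprime to $pq$ and not
 forcing for $pq$ is $(1+o(1))q$ as $q\to\infty$, uniformly in $p$.
\end{enumerate}
\end{corollary}

We follow~\cite{Li,Prajapati} in slicing a cyclic tiling by its lowest
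base-$p$ digit. The identities for products of slices, the use of the
Frobenius map, and the reassembly of slices into a smaller tiling are all
taken from those papers. At level $k$ the Frobenius argument gives a
congruence, which suffices when $p>k$. For $p\le k$ we obtain a second
congruence, modulo another prime, from a repeated cyclotomic factor
(Theorem~\ref{thm:reduce}). The prime-power cyclotomic factors need no
longer be partitioned between the two sides of a tiling, so the induction
is run on families with a common complement. Section~\ref{sec:examples}
contains the constructions that prove sharpness.

Two questions are left open. We do not determine all forcing levels for a
general odd $n$. Nor do we know whether case~(i) of Theorem~\ref{thm:few}
extends to $k=q$ and $k=q+1$, where $q\ge5$ is the second smallest prime
factor of $|A|$; it fails for $k=q+2$ and $|A|=2q$.

\section{Multiple tilings and algebraic preliminaries}

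\subsection{Passing to a cyclic group}

Put $\Z_M=\Z/M\Z$ and $H_M(x)=1+x+\cdots+x^{M-1}$. We identify a multiset
$E$ in $\Z_M$ with its mask, an element of $\Z[x]/(x^M-1)$ with
nonnegative coefficients. Its size is $|E|=E(1)$, and the relation
$\Phi_d\mid E$ is well defined for $d\mid M$. An element of this ring is
determined by its values at the $M$th roots of unity.

Newman's periodicity argument applies at every level. The multiplicities
in $T$ are at most $k$, and any $\max A-\min A$ consecutive
multiplicities determine all the others. Some such block occurs twice, so
$T$ is periodic. Hence $A$ tiles at level $k$ if and only if, for some
$M$ and some multiset $B$ in $\Z_M$,
\begin{equation}\label{eq:cyclic}
 A(x)B(x)=kH_M(x)\quad\text{in }\Z[x]/(x^M-1).
\end{equation}
Equivalently, $|A||B|=kM$ and each $\Phi_d$ with $1<d\mid M$ divides $A$
or $B$.

A \emph{system of level $k$} on $\Z_M$ is a pair $(\cA,\cB)$ of nonempty
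families of multisets such that~\eqref{eq:cyclic} holds for all $A\in\cA$
and $B\in\cB$.

\subsection{Coordinates and cyclotomic fields}

If $M=np^K$ with $p$ prime and $p\nmid n$, we identify $\Z_M$ with
$\Z_n\times\Z_{p^K}$ and write masks as $E(x,t)$. For roots of unity with
$\ord\xi=d\mid n$ and $\ord\lambda=p^a\mid p^K$,
\[
 E(\xi,\lambda)=0\quad\Longleftrightarrow\quad\Phi_{dp^a}\mid E.
\]
We need two standard facts; compare~\cite[Section~2]{Li}.

\begin{lemma}\label{lem:field}
Let $\xi$ be a root of unity of order prime to $p$, and let $a\ge1$. Then
$\Phi_{p^a}$ is irreducible over $\Q(\xi)$. If $\ord\zeta=p^a$, then
$t^p-\zeta$ is irreducible over $\Q(\xi,\zeta)$.
\end{lemma}
\begin{proof}
With $d=\ord\xi$, adjoining a root gives extensions of degrees
$\varphi(dp^a)/\varphi(d)=\varphi(p^a)$ and
$\varphi(dp^{a+1})/\varphi(dp^a)=p$, respectively.
\end{proof}

\begin{lemma}\label{lem:reduced}
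If $p\nmid n$ and $Y^2=0$ in $\F_p[x]/(x^n-1)$, then $Y=0$.
\end{lemma}
\begin{proof}
We have $Y(x^p)=Y^p=0$, and the substitution $x\mapsto x^p$ permutes the
coefficients.
\end{proof}

\subsection{Certificates give tilings}

The next lemma uses the digit construction of~\cite[Theorem~A]{CM}.

\begin{lemma}\label{lem:sufficient}
If $A$ has a $\cP$-certificate of level $k$, then it has a
$\cP'$-certificate of level $k$ for every $\cP'\subset\cP$. In
particular, $A$ tiles at level $k$.
\end{lemma}
\begin{proof}
Let $(S,m,C)$ be the certificate. Primes with no power in $S$ may simply
be dropped from $\cP$, so it suffices to remove one prime $p$ that occurs
in $S$. Let $p^K$ be its largest power in $S$, and let $S'$ consist of
the elements of $S$ prime to $p$. On $\Z_m\times\Z_{p^K}$ put
\[
 C'(x,t)=C(x)\prod_{1\le a\le K,\ p^a\notin S}\Phi_{p^a}(t).
\]
Then $|C'|=|C|p^K\nu(S')/\nu(S)$. For $d\mid m$ and $0\le a\le K$, we
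have $\Phi_{dp^a}\nmid C'$ exactly when $\Phi_d\nmid C$ and
$p^a\in S\cup\{1\}$. Thus $(S',mp^K,C')$ satisfies (C1) and (C2). The
last assertion is the case $\cP'=\varnothing$.
\end{proof}

Repeated translates are not essential in Theorem~\ref{thm:main}. If $S$
satisfies \Ttwo, the construction gives a tiling of level
$k_0=|A|/\nu(S)$ whose translation set is defined by the vanishing of one
digit for each $s\in S$. This set has $\nu(S)$ pairwise disjoint
translates. Every multiple $k\le|A|$ of $k_0$ is therefore attained with
$T$ a set. The examples for $k\ge5$ will also have $T$ a set.

\section{Digit slices at level \texorpdfstring{$k$}{k}}

In this section $p$ is a prime, $M=np^K$ with $p\nmid n$ and $K\ge1$, and
$L=p^{K-1}$. The \emph{slices} of a multiset $A$ in $\Z_M$ are the
multisets $A_0,\ldots,A_{p-1}$ in $\Z_{M/p}=\Z_n\times\Z_L$ defined by
\begin{equation}\label{eq:assembly}
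 A(x,t)=\sum_{i=0}^{p-1}t^iA_i(x,t^p).
\end{equation}
We multiply slices in $\Z[x,y]/(x^n-1,y^L-1)$. Lower-case letters denote
projections to $\Z_n$:
\[
 a_i=A_i(x,1),\qquad a=\sum_ia_i,\qquad
 b_j=B_j(x,1),\qquad b=\sum_jb_j.
\]
If $AB=kH_M$, then
\begin{equation}\label{eq:total}
 ab=kpL\,H_n.
\end{equation}

\subsection{Products of slices}

The following two lemmas adapt the computations
of~\cite[Section~3]{Li} and~\cite[Sections~3--4]{Prajapati} to multisets.

\begin{lemma}\label{lem:products}
Suppose that $AB=kH_M$. For all indices,
\begin{equation}\label{eq:rectangle}
 (y-1)A_iB_j=0,\qquad (A_i-A_{i'})(B_j-B_{j'})=0.
\end{equation}
There are multisets $f_i,g_j$ in $\Z_n$, with sums $X=\sum_if_i$ and
$Y=\sum_jg_j$, such that
\begin{equation}\label{eq:rowcolumn}
 A_iB_j=H_L(y)(f_i+g_j),\qquad X+Y=kH_n,
\end{equation}
and each point of $\Z_n$ has multiplicity zero in at least one $g_j$.
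\end{lemma}
\begin{proof}
Let $\xi^n=\zeta^L=1$, and consider the two polynomials
$\sum_iA_i(\xi,\zeta)t^i$ and $\sum_jB_j(\xi,\zeta)t^j$, of degree less
than $p$. Choose $\lambda\ne1$ with $\lambda^p=\zeta$. Their product at
$t=\lambda$ is $A(\xi,\lambda)B(\xi,\lambda)=0$. By
Lemma~\ref{lem:field}, one of them is zero if $\zeta\ne1$, and one is a
scalar multiple of $\Phi_p$ if $\zeta=1$. Both expressions
in~\eqref{eq:rectangle} therefore vanish at every $(\xi,\zeta)$, and so
are zero.

The first identity gives $A_iB_j=H_L(y)u_{ij}$ for multisets $u_{ij}$ in
$\Z_n$, and the second gives $u_{ij}+u_{i'j'}=u_{ij'}+u_{i'j}$. Write
$u[h]$ for the multiplicity of $h$ in $u$. For each $h\in\Z_n$, choose
$(i_0,j_0)$ minimizing $u_{ij}[h]$, and set
\[
 f_i[h]=u_{ij_0}[h],\qquad g_j[h]=u_{i_0j}[h]-u_{i_0j_0}[h].
\]
These numbers are nonnegative, $g_{j_0}[h]=0$, and $u_{ij}=f_i+g_j$.
Setting $y=1$ and summing over $i,j$ gives $ab=pL(X+Y)$. Now
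use~\eqref{eq:total}.
\end{proof}

\begin{lemma}\label{lem:frobenius}
In Lemma~\ref{lem:products}, if $\Phi_p\mid A$ then $X\equiv0\pmod p$,
and if $\Phi_p\mid B$ then $Y\equiv0\pmod p$.
\end{lemma}
\begin{proof}
We have $a_ib_j=L(f_i+g_j)$. Insert this in
$(a_ib_j)(a_0b_0)=(a_ib_0)(a_0b_j)$ and cancel the integer $L^2$, to get
$(f_i-f_0)(g_j-g_0)=0$. Summation yields $(X-pf_0)(Y-pg_0)=0$, so
$XY\equiv0\pmod p$.

If $\Phi_p\mid A$, the sizes $|A_i|$ are equal. Then the $|f_i|$ are
equal, so $p$ divides $|X|$, and
\[
 X^2=X(kH_n-Y)=k|X|H_n-XY\equiv0\pmod p.
\]
Lemma~\ref{lem:reduced} gives $X\equiv0\pmod p$. The same argument
applies to $B$ and $Y$.
\end{proof}

\subsection{Reducible systems}

A system $(\cA,\cB)$ on $\Z_M$ is \emph{left-reducible} at $p$ if
$A_iB_j$ is independent of $i$ for all $A\in\cA$, $B\in\cB$ and $j$. It
is \emph{right-reducible} if $(\cB,\cA)$ is left-reducible. In the
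notation of Lemma~\ref{lem:products}, the first property says that the
$f_i$ coincide for each pair $(A,B)$, and the second that the $g_j$
coincide.

\begin{theorem}\label{thm:reduce}
A system of level $k$ on $\Z_{np^K}$ is left- or right-reducible at $p$
in each of the following cases:
\begin{enumerate}
 \item $k<p$;
 \item $n=1$;
 \item $n$ is a power of a prime $q\ne p$, and~\eqref{eq:gap} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\Phi_p$ divides one member of every pair, it divides all members
of $\cA$ or all members of $\cB$. For (i) and (ii) we may assume the
former. In case (i), the coefficients of $X$ are multiples of $p$ between
$0$ and $k$, so every $f_i$ is zero. In case (ii), the projections
$a_i=|A_i|$ coincide, and hence so do the $f_i$.

For (iii), write $n=q^e$ and let $\xi_v$ have order $q^v$, for
$0\le v\le e$. By~\eqref{eq:rowcolumn},
\begin{equation}\label{eq:differences}
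 (a_i-a_{i'})\,b=pL(f_i-f_{i'}),\qquad
 a\,(b_j-b_{j'})=pL(g_j-g_{j'}).
\end{equation}
Call $v$ \emph{left-active} if the first expression is nonzero at $\xi_v$
for some pair $(A,B)$ and some indices. Define \emph{right-active} using
the second expression. Suppose that the system is neither left- nor
right-reducible. Then both kinds of exponent occur.

Let $v$ be left-active, as witnessed by $(A^*,B^*)$. Applying
\eqref{eq:rectangle} to $(A^*,B)$ and~\eqref{eq:total} to $(A,B^*)$, we
find
\begin{equation}\label{eq:double}
\begin{aligned}
 b_j(\xi_v)&=b_{j'}(\xi_v)&&\text{for all }B\in\cB\text{ and all }j,j',\\
 a(\xi_v)&=0&&\text{for all }A\in\cA,\text{ if }v\ge1.
\end{aligned}
\end{equation}
In particular, no exponent is active on both sides. The largest active
exponent $v$ is thus positive. After interchanging $\cA$ and $\cB$ if
necessary, it is left-active. We apply Lemma~\ref{lem:products} with this
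order of the two families.

Fix any pair $(A,B)$, and represent $a$ and $b_j-b_{j'}$ by polynomials
in $\Z[x]$. Both are divisible by $\Phi_{q^v}$, by~\eqref{eq:double}.
Their product also vanishes at $\xi_w$ for $v<w\le e$, because $w$ is not
active. It is therefore divisible in $\Z[x]$ by $\Phi_{q^v}\Psi$, where
\[
 \Psi=\prod_{w=v}^e\Phi_{q^w}=\frac{x^n-1}{x^{q^{v-1}}-1}.
\]
As $\Phi_{q^v}\equiv q$ modulo $x^{q^{v-1}}-1$, we have
$\Phi_{q^v}\Psi\equiv q\Psi$ modulo $x^n-1$. Now~\eqref{eq:differences}
gives $g_j\equiv g_{j'}\pmod q$. At each point some $g_j$ has
multiplicity zero, and consequently
\begin{equation}\label{eq:second}
 Y\equiv0\pmod q\qquad\text{for every pair }(A,B).
\end{equation}

If $\Phi_p$ divides all members of $\cB$, then $Y\equiv0\pmod{pq}$ by
Lemma~\ref{lem:frobenius}. Since $k<pq$, this gives $Y=0$ for every pair,
and the system is right-reducible. Hence $\Phi_p$ divides all members of
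$\cA$. For every pair and every $h$, the equation $k=X[h]+Y[h]$ now
writes $k$ as a multiple of $p$ plus a multiple of $q$.
By~\eqref{eq:gap}, one of the two terms is zero. Some pair has $X\ne0$,
since the system is not left-reducible; thus $p\mid k$. Some pair has
$Y\ne0$, so also $q\mid k$. This contradicts $k<pq$.
\end{proof}

As in~\cite{Li}, a sum of translated slices will be called a
\emph{carrier}. Following~\cite{Prajapati}, we let the translations vary
independently, so the carriers of $B$ are the multisets
$\sum_jy^{\eta_j}B_j$ with $\eta\in\Z^p$. Write $\Sl\cA$ for the family
of all slices of members of $\cA$, and $\Car\cA$ for the family of all
their carriers.

\begin{corollary}\label{cor:smaller}
If a system $(\cA,\cB)$ of level $k$ on $\Z_M$ is left-reducible at $p$,
then $(\Sl\cA,\Car\cB)$ is a system of level $k$ on $\Z_{M/p}$. If it is
right-reducible, the same holds for $(\Car\cA,\Sl\cB)$.
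\end{corollary}
\begin{proof}
By~\eqref{eq:rectangle}, $A_i\sum_jy^{\eta_j}B_j=\sum_jA_iB_j$. In the
left-reducible case this is independent of $i$, and its sum over $i$ is
$pkH_n(x)H_L(y)$ by~\eqref{eq:rowcolumn}. The other case is symmetric.
\end{proof}

\section{Certificates under reduction}

A \emph{$\cP$-certificate for a family} $\cA$ of multisets in $\Z_M$ is a
single triple $(S,m,C)$ that is a $\cP$-certificate for every member, and
in which $m$ and all elements of $S$ divide $M$. The level $k$ is fixed
throughout. Let $M=np^K$ as before, and assume that $p\in\cP$, so that
$p\nmid m$. Let $S^+$ be obtained from $S$ by replacing each power $p^a$
by $p^{a+1}$ and keeping the other elements.

\subsection{Lifting from the slices}

The first lifting is modelled on~\cite[Lemma~2.5]{CM}.

\begin{proposition}\label{prop:slices}
If $(S,m,C)$ is a $\cP$-certificate for $\Sl\cA$, then
$(S^+\cup\{p\},m,C)$ is a $\cP$-certificate for $\cA$.
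\end{proposition}
\begin{proof}
Let $A\in\cA$. All its slices have size $km\nu(S)/|C|$, and
$\nu(S^+\cup\{p\})=p\nu(S)$. This proves (C1).

An order required by (C2) has the form $dsp^a>1$, where $d\mid m$,
$\Phi_d\nmid C$, $s\in[S]$ is prime to $p$, and either $a\le1$ or
$p^{a-1}\in S$. Take $\xi$ of order $ds$ and $\lambda$ of order $p^a$.
Unless $(\xi,\lambda^p)=(1,1)$, the certificate for the slices gives
$A_i(\xi,\lambda^p)=0$ for all $i$, and $A(\xi,\lambda)=0$
by~\eqref{eq:assembly}. In the remaining case $dsp^a=p$, and
$A(1,\lambda)=|A_0|\Phi_p(\lambda)=0$.
\end{proof}

\subsection{Lifting from the carriers}

The second lifting uses the comparison of phases
from~\cite[Section~6]{Prajapati}.

\begin{proposition}\label{prop:carriers}
If $(S,m,C)$ is a $\cP$-certificate for $\Car\cA$, then $(S^+,m,C)$ is a
$\cP$-certificate for $\cA$.
\end{proposition}
\begin{proof}
A carrier of $A$ has size $|A|$, and $\nu(S^+)=\nu(S)$, so (C1) holds.
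Take $dsp^a$, $\xi$ and $\lambda$ as in the preceding proof; now $a=1$
does not occur. Put $\omega=\lambda^p$. The certificate for the carriers
gives
\[
 \sum_i\omega^{\eta_i}A_i(\xi,\omega)=0\qquad(\eta\in\Z^p).
\]
If $a=0$, this is the required equation $A(\xi,1)=0$. If $a\ge2$, then
$\omega\ne1$. Subtracting the equation for $\eta=0$ from that for the
$i$th unit vector gives $A_i(\xi,\omega)=0$ for every $i$, and
again~\eqref{eq:assembly} applies.
\end{proof}

\section{Descent and the main theorems}

\begin{proposition}\label{prop:descent}
Let $(\cA,\cB)$ be a system of level $k$ on $\Z_M$. Then $\cA$ has a
$\cP$-certificate of level $k$ in each of the following cases:
\begin{enumerate}
 \item every prime in $\cP$ exceeds $k$;
 \item $\cP$ is arbitrary, and there are distinct primes $p,q$
 satisfying~\eqref{eq:gap} such that all other prime factors of $M$
 exceed $k$.
\end{enumerate}
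\end{proposition}
\begin{proof}
By Lemma~\ref{lem:sufficient}, whose construction does not depend on $A$,
we may assume in case (ii) that $\cP$ contains every prime. Both
hypotheses pass to divisors of $M$, and we use induction on $M$. If no
prime in $\cP$ divides $M$, then $(\varnothing,M,B)$ is a certificate for
any $B\in\cB$.

Otherwise Theorem~\ref{thm:reduce} applies at some prime $\ell\in\cP$
dividing $M$. Indeed, we take $\ell>k$ if this is possible. If it is not,
we are in case (ii) with $M=p^aq^b$, and any prime factor of $M$ will do.
Corollary~\ref{cor:smaller} and the induction hypothesis give a
certificate for $\Sl\cA$ or for $\Car\cA$ on $\Z_{M/\ell}$.
Proposition~\ref{prop:slices} or~\ref{prop:carriers} lifts it to $\cA$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{thm:main}
and~\ref{thm:primes}}]
A set with a certificate tiles by Lemma~\ref{lem:sufficient}. Conversely,
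a tiling of level $k$ gives a system $(\{A\},\{B\})$
by~\eqref{eq:cyclic}. Proposition~\ref{prop:descent}(i) supplies a
$\cP$-certificate when all primes in $\cP$ exceed $k$. If $k\le4$, then
Proposition~\ref{prop:descent}(ii) applies to every $M$ and every $\cP$,
with $p=2$ and $q=3$. The negative assertions for $k\ge5$ are proved in
Proposition~\ref{prop:five} below.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:few}}]
Case (ii) is Proposition~\ref{prop:descent}(ii). In case (i), let
$(S,m,C)$ be a certificate for the set of all primes greater than $k$.
Let $S_0$ consist of the prime powers $s\mid m$ with $\Phi_s\nmid C$.
By (C2) we have $S_0\subset S_A$. The underlying primes thus divide $|A|$
and are at most $k$, so $S_0$ consists of powers of a single prime.
Condition (C2) now gives \Ttwo\ for $S\cup S_0$.

For every other prime power $s\mid m$, the polynomial $\Phi_s$ divides
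$C$. Evaluation at $1$ shows that $m/\nu(S_0)$ divides $|C|$. By (C1),
$|A|$ divides $k\nu(S)\nu(S_0)=k\nu(S\cup S_0)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:forcing}(i)}]
Since $(k,n)=1$, no prime factor of $n$ equals $k$, and
Theorem~\ref{thm:few}(i) applies. For the same reason, \Tone\ implies
that $|A|$ divides $\nu(S)$. By Lemma~\ref{lem:sufficient}, $A$ tiles at
level one.
\end{proof}

\section{Examples and sharpness}\label{sec:examples}

\subsection{From multisets to sets}

A multiset $\bar A$ in $\Z_M$ is the reduction of many sets $A\subset\Z$,
which we call its \emph{lifts}. They all tile at every level at which
$\bar A$ tiles $\Z_M$. We shall need a lift with few additional
cyclotomic divisors. An analogue for rational weights appears
in~\cite[Section~4]{KMMS}.

\begin{lemma}\label{lem:lift}
Every multiset $\bar A$ of size $n\ge3$ in $\Z_M$ has a lift $A$ such
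that $\Phi_d\mid A$ implies $d\mid2M$.
\end{lemma}
\begin{proof}
List the elements as $\bar a_0,\ldots,\bar a_{n-1}$. Let $\Pi$ be the set
of primes $p$ with $p\le n$ or $p\mid M$. For $p\in\Pi$ put $v=v_p(M)$,
and let $\rho_{p,i}\in[0,p^v)$ be the residue of $\bar a_i$ modulo $p^v$.
Choose distinct integers $a_1,\ldots,a_{n-1}$ with
$a_i\equiv\rho_{p,i}\pmod{p^{v+1}}$ for all $p\in\Pi$. Let $\Pi'$ be the
finite set of primes outside $\Pi$ that divide a difference of two of
them. Choose $a_0$ with $a_0\equiv\rho_{p,0}+p^v\pmod{p^{v+1}}$ for
$p\in\Pi$, and incongruent to all of $a_1,\ldots,a_{n-1}$ modulo each
$p\in\Pi'$. The latter is possible because these primes exceed $n$. Put
$A=\{a_0,\ldots,a_{n-1}\}$.

Let $p^c\nmid2M$. We claim that there are two classes modulo $p^c$,
congruent modulo $p^{c-1}$, of which one contains exactly one element of
$A$ and the other contains none. If $p\in\Pi$ and $c\ge v+2$, then $a_0$
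is alone in its class modulo $p^{c-1}$. If $p\in\Pi$ and $c=v+1$, then
$p$ is odd; the class of $a_0$ modulo $p^v$ has at most two occupied
subclasses, and $a_0$ is alone in its subclass. If $p\notin\Pi$, some
element is alone in its class modulo $p$: we can take $a_0$ if
$p\in\Pi'$, and one of $a_1,a_2$ otherwise. An empty subclass exists
because $p>n$. This proves the claim.

If $d\nmid2M$, write $d=d'p^c$ with $p\nmid d'$ and $p^c\nmid2M$, and let
$\xi$ have order $d'$. Were $\Phi_d$ to divide $A$, Lemma~\ref{lem:field}
would make $\sum_{a\in A}\xi^at^{\,a\bmod p^c}$ a multiple of
$\Phi_{p^c}(t)$. Its coefficients would then depend only on the exponent
modulo $p^{c-1}$, contrary to the claim.
\end{proof}

\subsection{Levels at least five}

\begin{proposition}\label{prop:five}
Let $t\ge2$, and let $\ell$ be a prime with $5\le\ell\le k$. There is a
set $A\subset\Z$ that tiles at level $k$, with $T$ a set, such that:
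\begin{enumerate}
 \item $|A|/\nu(S)\ge2^{t-1}k$ whenever $S$ satisfies \Ttwo;
 \item $A$ has no $\cP$-certificate of level $k$ if $\cP$ contains $2$,
 $3$ or $\ell$.
\end{enumerate}
\end{proposition}

The construction perturbs a uniform multiset by periodic cuboids, as
in~\cite[Section~3]{KMMS}, and stacks the results along an extra prime,
in the spirit of~\cite[Theorem~3.1]{GT}. The five-term vanishing sum of
sixth roots of unity that appears for $\ell=5$ also underlies the main
example of~\cite{KMMS}.

\begin{proof}
Choose a prime $r>\max(\ell,2t)$, put $M=6^t\ell^tr$, and use variables
$x,y,z$ for the factors of $\Z_{6^t}\times\Z_{\ell^t}\times\Z_r$. Let
\[
 (c_0,\ldots,c_{\ell-1})=(0,2,4,\,0,3,\,\ldots,\,0,3),
\]
so that $\sum_h\omega^{c_h}=0$ when $\ord\omega=6$. Write
$H=H_{6^t}(x)$ and
\[
 \Delta_i(x)=(1-x^{6^i/2})(1-x^{6^i/3})\,\frac{x^{6^t}-1}{x^{6^i}-1}
 \qquad(1\le i\le t).
\]
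The coefficients of $\Delta_i$ are $0$ or $\pm1$. Among the $6^t$th roots
of unity, $\Delta_i$ is nonzero exactly at those of order $6^i$. Define
\begin{align*}
 \bar A&=kH\,H_r(z)+\sum_{i=1}^tz^i
   \bigl(\Phi_{\ell^i}(y)(H+\Delta_i)-\ell H\bigr),\\
 B&=\prod_{j=1}^t\ \sum_{h=0}^{\ell-1}x^{6^{j-1}c_h}\,y^{\ell^{j-1}h}.
\end{align*}
Since $k\ge\ell$, the first is a multiset, of size $6^tkr$. The second is
a set with one point over each element of $\Z_{\ell^t}$. In particular,
$HB=H\,H_{\ell^t}(y)$ and $\Phi_{\ell^i}(y)HB=\ell HB$.

We next check that $\Phi_{\ell^i}(y)\Delta_iB=0$. It is enough to
evaluate at $x$ of order $6^i$ and $y$ of order $\ell^j$, where
$0\le j\le t$. If $j>i$, the $j$th factor of $B$ vanishes. If $j=i$, then
$\Phi_{\ell^i}(y)=0$. If $j<i$, the $i$th factor of $B$ is
$\sum_h\omega^{c_h}=0$. It follows that $\bar AB=kH_M$.

Let $A$ be a lift given by Lemma~\ref{lem:lift}. If $\ord\xi=6^i$, then
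$\bar A(\xi,1,1)=\ell\Delta_i(\xi)\ne0$. If $\eta^{\ell^t}=1$, then
$|\bar A(1,\eta,1)|\ge6^t(kr-2t\ell)>0$. Hence
\begin{equation}\label{eq:badzeros}
 S_A\subset\{2,2^2,\ldots,2^{t+1}\}\cup\{3,3^2,\ldots,3^t\}\cup\{r\},
 \qquad\Phi_{6^i}\nmid A\quad(1\le i\le t).
\end{equation}
A set $S$ satisfying \Ttwo\ contains at most one of $2^i,3^i$ for each
$i\le t$. Thus $\nu(S)\le2\cdot3^tr$, which proves (i).

For (ii), Lemma~\ref{lem:sufficient} lets us assume that $(S,m,C)$ is a
$\{u\}$-certificate with $u\in\{2,3,\ell\}$. Then $S\subset S_A$, and
(C1) reads
\begin{equation}\label{eq:badmass}
 6^tr\,|C|=m\,\nu(S).
\end{equation}
Suppose that $u\in\{2,3\}$, and put $u'=6/u$. Since $u\nmid m$, the set
$S$ contains at least $t$ powers of $u$. Also
$v_{u'}(|C|)=v_{u'}(m)-t$, so at least $t$ powers $d>1$ of $u'$ satisfy
$d\mid m$ and $\Phi_d\nmid C$. These belong to $S_A$ by (C2).
By~\eqref{eq:badzeros}, one of the two lists is $3,\ldots,3^t$, and the
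other contains some $2^i$ with $i\le t$. Then (C2) gives
$\Phi_{6^i}\mid A$, a contradiction.

Suppose that $u=\ell$. Then $S=\varnothing$ and $\ell\nmid m$. Every
$d\mid m$ with $\Phi_d\nmid C$ divides $2M$, and hence divides
$m_0=2\cdot6^tr$. Regarded as a periodic multiset of integers, $C$
therefore has period $m_0$. By~\eqref{eq:badmass}, it has two points
$c,c'$ in each such period, and $36\mid m$. By (C2)
and~\eqref{eq:badzeros}, both $\Phi_6$ and $\Phi_{36}$ divide $C$. This
requires $c-c'\equiv3\pmod6$ and $c-c'\equiv18\pmod{36}$, which is
impossible.
\end{proof}

\subsection{Even cardinalities}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:forcing}(ii)}]
Suppose first that a prime $p$ divides both $k$ and $n$. The set
\[
 A=\{0,1,\ldots,n-2\}\cup\{n-1+n/p\}
\]
is equidistributed modulo $n/p$, so it tiles at level $p$ and hence at
level $k$. Its gap has length $n/p\le n-2$, too short for a block of
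$n-1$ consecutive points. In a level-one tiling containing $A$, the last
point of the gap could only be covered by $A-1$, which meets $A$. Thus
$A$ is not a tile. This settles the case of prime powers.

Next, let $p,q$ be distinct prime factors of $n$, and let $A$ be a lift
of the multiset
\begin{equation}\label{eq:cuboid}
 H_n(x)+(1-x^{n/p})(1-x^{n/q})
\end{equation}
in $\Z_n$. Every prime power dividing $n$ lies in $S_A$, but
$\Phi_n\nmid A$. So $A$ fails (T2) and is not a tile. It is
equidistributed modulo $n/p$ and modulo $n/q$, and therefore tiles at
every positive level $\alpha p+\beta q$ with $\alpha,\beta\ge0$. If $n$
is even, $k$ is odd, and $n$ has an odd prime factor $q<k$, we take
$p=2$.
\end{proof}

\subsection{Cardinality \texorpdfstring{$pq$}{pq}}

For $n=pq$, the first level coprime to $n$ given by~\eqref{eq:cuboid} is
$p+q$. Theorem~\ref{thm:few}(ii), like the theorem of Lam and
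Leung~\cite{LamLeung} on the lengths of vanishing sums of roots of unity,
might suggest that only sums of $p$'s and $q$'s can fail to be forcing.
Small auxiliary primes in the period make this false.

\begin{proposition}\label{prop:pq}
Let $p<q$ be primes, and let $N,e,\alpha,\beta$ be positive integers with
$\alpha,\beta<N$. Suppose that $N_1=p-N$ and $N_2=q-eN$ are positive,
that $(N_2,pN_1)=1$, and that
\[
 k=\frac{q\alpha+p\beta}{N}\in\Z,\qquad
 k\ge q+\beta,\qquad k\ge p+e\alpha.
\]
Then $k$ is coprime to $pq$ and is not forcing for $pq$.
\end{proposition}
\begin{proof}
Coprimality follows from $0<\alpha,\beta<p$. The numbers $p,q,N,N_1,N_2$
are pairwise coprime, so
\[
 G=\Z_p\times\Z_q\times\Z_N\times\Z_{N_1}\times\Z_{N_2}
\]
is cyclic. In this proof $(x,y,h,h_1,h_2)$ are coordinates on $G$, and we
view elements of $\Z[G]$ as functions. Let $\sigma,\tau$ generate the
first two factors, and let $J,J_1,J_2$ be the masks of the last three.
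List the multiset $J+J_1$ as $g_0,\ldots,g_{p-1}$ and the multiset
$eJ+J_2$ as $g'_0,\ldots,g'_{q-1}$, each list starting with two copies of
the identity. Put
\[
 P=\sum_i\sigma^ig_i,\qquad Q=\sum_j\tau^jg'_j,\qquad
 \bar A=PQ+(1-\sigma)(1-\tau).
\]
As $PQ$ contains $(1+\sigma)(1+\tau)$, this is a multiset of size $pq$.
Its projection to $\Z_p\times\Z_q$ is the uniform set plus
$(1-\sigma)(1-\tau)$. Any lift is thus divisible by $\Phi_p$ and $\Phi_q$
but not by $\Phi_{pq}$, and is not a tile.

To construct a complement, we repeatedly use the existence of a
nonnegative integer matrix with prescribed nonnegative integer row and
column sums having equal totals. The totals match because
\begin{align*}
 N_1\beta&=N(k-q-\beta)+q(N-\alpha),\\
 N_2\alpha&=N(k-p-e\alpha)+p(N-\beta),\\
 N\rho&=N_2(N-\alpha)+N_1(N-\beta),
\end{align*}
where $\rho=p+q-k-e(N-\alpha)-(N-\beta)$. All functions below take
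nonnegative integer values. Choose $f(y)$ with sum $k-q-\beta$ and
$f'(x)$ with sum $k-p-e\alpha$. The three identities provide
$\psi(y,h_1)$, $\psi'(x,h_2)$, and a pair $c(h,h_2)$, $c'(h,h_1)$ with
\begin{gather*}
 \sum_y\psi=\beta,\qquad\sum_{h_1}\psi=Nf+N-\alpha,\qquad
 \sum_x\psi'=\alpha,\qquad\sum_{h_2}\psi'=Nf'+N-\beta,\\
 \sum_hc=N-\alpha,\qquad\sum_hc'=N-\beta,\qquad
 \sum_{h_2}c+\sum_{h_1}c'=\rho.
\end{gather*}
Here $c$ and $c'$ together form one matrix with $N$ rows. Choosing one
more matrix for each $(y,h_2)$, and one for each $(x,h_1)$, gives
$b(y,h,h_1,h_2)$ and $b'(x,h,h_1,h_2)$ with
\[
 \sum_hb=\psi,\qquad\sum_{h_1}b=f+c,\qquad
 \sum_hb'=\psi',\qquad\sum_{h_2}b'=f'+c'.
\]
Extend all these functions to $G$ so that they are constant in the
missing coordinates. Then $(1-\sigma)(1-\tau)(b+b')=0$, and
\[
 Pb=(J+J_1)b=\psi+f+c,\qquad Qb'=(eJ+J_2)b'=e\psi'+f'+c'.
\]
Since $\psi+f$ depends only on $(y,h_1)$, multiplication by $Q$ sums it
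over $y$. Since $c$ is independent of $y$, we have $Qc=(eJ+J_2)c$.
Treating the second expression in the same way, we obtain
\[
 PQb=k-q+e(N-\alpha)+\sum_{h_2}c,\qquad
 PQb'=k-p+(N-\beta)+\sum_{h_1}c'.
\]
By the definition of $\rho$, their sum $\bar A(b+b')$ is the constant
function $k$.
\end{proof}

For example, take $p=11$, $q=13$, $N=3$, and $e=\alpha=\beta=2$, so that
$N_1=8$ and $N_2=7$. We obtain a set of $143$ integers that tiles at
level $16$ and is not a tile. In particular, the hypothesis on the period
in Theorem~\ref{thm:few}(ii) cannot be transferred to $|A|$.

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:forcing}(iii)}]
By part (i), the least such $k$ exceeds $q$. Fix $0<\eps<1$. We show that
it is less than $(1+\eps)q$ for large $q$. If $p<\eps q$, use
\eqref{eq:cuboid} at level $p+q$. It remains to treat an arbitrary
sequence of pairs with $\eps q\le p<q$ and $q\to\infty$.

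The integers $up-vq$ with $0<\max(|u|,|v|)\le\log q$ are eventually
nonzero and smaller than $q^{5/4}$ in absolute value. Each has at most
four prime factors in $[q^{1/4},2q^{1/4}]$, whereas this interval
contains $\gg q^{1/4}/\log q$ primes. Choose a prime $N$ in the interval
that divides none of them. Every fixed nontrivial character of
$(\R/\Z)^2$ is eventually nontrivial on the subgroup generated by
$(p/N,-q/N)$, so these subgroups equidistribute by Weyl's criterion. For
large $q$ the subgroup contains a point
\[
 (\alpha/N,\beta/N)\in(1-\eps^2/4,\,1)\times(\eps/2,\,\eps).
\]
Then $k=(q\alpha+p\beta)/N$ is an integer, and
$(1+\eps^2/4)q<k<(1+\eps)q$.

Put $D=p(p-N)<q^2$, and let $w$ be its number of distinct prime factors.
Since $(N,D)=1$, inclusion--exclusion gives at least
$E\varphi(D)/D-2^w$ integers $1\le e\le E$ with $(q-eN,D)=1$. This count
is positive for $E=\lfloor q^{1/4}\rfloor$, because
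$2^wD/\varphi(D)\le4^w=q^{o(1)}$. For such an $e$ we have
$eN\le2\sqrt q$, and all hypotheses of Proposition~\ref{prop:pq} hold
once $q$ is large.
\end{proof}

\end{document}
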